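\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,ytableau}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Pro}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bu}{{\bullet}}
\title{Orbit lengths for promotion: an exact formula for two rows\\ and a counterexample for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T[n]$ be the standard Young tableau with $n$ boxes whose rows below the first form a fixed tableau $T$. When $T$ has one row and $n$ is large, Pierson showed that the promotion orbit length of $T[n]$ divides a polynomial in $n$, and she conjectured that for every $T$ it divides a quasipolynomial. We give an exact recursive formula for the orbit length of every 2-row tableau, with no restriction on $n$. We then show that the conjecture is false as soon as $T[n]$ has three rows. For an explicit $T$ of shape $(5,3)$, we compute the orbit length for infinitely many $n$ and find that it contains a term of order $n^2\log n$.
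\end{abstract}

\section{Introduction}

Sch\"utzenberger's promotion \cite{Sch} is best understood on rectangles. There its order divides the number of boxes \cite{Hai}, it exhibits cyclic sieving \cite{Rho}, and the length of an individual orbit can be read from a diagram \cite{CKRT}. Other shapes can behave very differently: on the shape $(8,6)$ the order is 7,554,844,752 \cite{Str}.

Pierson \cite{Pie} studied such shapes by fixing the lower rows $T$ and letting the first row grow. Her main result \cite[Theorem 5.2.1]{Pie} says that for 2-row tableaux the orbit length $\pr(T[n])$ divides an explicit polynomial in $n$, provided the first row is long enough relative to the runs of $T$. She obtained similar results for near-hooks, and for any $T$ with well-separated entries. She conjectured \cite[Conjecture 1.2.1]{Pie} that for every $T$ there is a quasipolynomial whose value at each large $n$ is a multiple of $\pr(T[n])$. The quasipolynomial must be understood to be nonzero on each residue class, since otherwise the statement is empty. We sharpen her theorem to an equality with no hypothesis, and we disprove her conjecture.

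Both proofs use ideas from box-ball systems. The 2-row recursion adapts the 10-elimination and 0-solitons with which Yoshihara, Yura, and Tokihiro \cite{YYT} found the period of the periodic box-ball system (see also \cite{KTT}). The local moves in the 3-row case are those of Takahashi's multicolor system \cite{Tak}. Closing an orbit by finding two points of time-reversal symmetry on it is a classical device in reversible dynamics.

\subsection{Main results and organization}

\begin{itemize}
\item In \S\ref{sec:back}, we recall how promotion and evacuation act on words.
\item In \S\ref{sec:two}, we find the exact orbit length of every 2-row tableau (Theorem \ref{thm:two}). It follows that for each 1-row $T$, the orbit length $\pr(T[n])$ is eventually \emph{equal} to a quasipolynomial (Corollary \ref{cor:quasi}).
\item In \S\ref{sec:three}, we give a tableau $T$ of shape $(5,3)$ for which no nonzero polynomial is a multiple of $\pr(T[n])$ for all large $n$ (Theorem \ref{thm:three}). So the conjecture fails for three rows, the least number for which it could.
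\end{itemize}

\subsection{Future directions}

We do not claim that our example has the fewest possible boxes. It also depends on the fact that $\Pro^8$ is not the identity on the shape $(5,3)$, and this has no analogue for rectangles.

\begin{question}
What is the least size of a tableau $T$ for which the conjecture fails? Does it hold whenever $T$ is rectangular?
\end{question}

\section{Background}\label{sec:back}

We identify a standard Young tableau with its \emph{Yamanouchi word} $w=w_1\cdots w_n$, where $w_i$ is the row containing $i$. For at most three rows, the jeu-de-taquin slide is the following \emph{deletion step}.
\begin{enumerate}
\item Find the least $i\ge1$ such that $w_1\cdots w_i$ has equally many 1's and 2's.
\item If $i$ exists, find the least $j>i$ such that $w_1\cdots w_j$ has equally many 2's and 3's.
\item Change $w_i$ to 1 and $w_j$ to 2, if they exist, and delete the first letter.
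\end{enumerate}
The \emph{output} of the step is 1 if $i$ does not exist, 2 if only $i$ exists, and 3 otherwise. The \emph{promotion} $\Pro(w)$ is obtained by doing a deletion step and appending its output, and $\pr(w)$ is the length of the orbit of $w$. The \emph{evacuation} $\epsilon(w)$ is the sequence of outputs of $n$ successive deletion steps, read backwards. We use Sch\"utzenberger's relation $\epsilon\Pro=\Pro^{-1}\epsilon$ \cite[Theorem 2.1]{Sta}.

In a 2-row word we match 1's with 2's as opening and closing brackets. The number of unmatched 1's is the \emph{excess}, and a Yamanouchi word of excess 0 is \emph{balanced}. If the first letter is unmatched, then $\Pro(1B)=B1$. Otherwise $\Pro(1A2B)=A1B2$ with $A$ balanced, and we call the step a \emph{drop}. On balanced words this rotates the matching (see \cite{PPR}).

\section{Exact orbit lengths for 2-row tableaux}\label{sec:two}

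\subsection{The recursion}

Let $\beta(w)$ be the proportion of steps in the orbit of $w$ that are drops. A \emph{peak} of a word is a factor 12, and its \emph{position} is the index of its 1. Let $\bar u$ be the word obtained by deleting all peaks of $u$ simultaneously. The \emph{mark} of a peak of $u$ is the number of undeleted letters before it. The word $u$ is determined by $\bar u$ and the multiset of marks, and every peak position of $\bar u$ occurs among the marks. Removing one copy of each peak position of $\bar u$ leaves the multiset of \emph{free marks} of $u$.

\begin{theorem}\label{thm:two}
Let $w$ be a 2-row Yamanouchi word of length $n$ and excess $s$.
\begin{enumerate}
\item If $s\le1$, then $\pr(w)$ is the period under rotation of the matching of $w2^s$. If $s=1$, then $\beta(w)=1-\kappa/(n+1)$, where $\kappa$ counts the $i\in\mathbb Z/(n+1)$ that are matched with $i+1$.
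\item If $s\ge2$, the orbit contains a word $1u$ in which the first letter of $u$ is unmatched. Suppose $u$ has $\rho$ peaks, so that $v=\bar u$ has length $n'=n-1-2\rho$ and excess $s-1$. Let $M$ be the multiset of free marks of $u$ modulo $n'$, and let $\pi\geq1$ be least with $M+\pi=M$. Then
\[
\pr(w)=\frac{n-1+2\beta(v)}{n'}\,\lcm(\pr(v),\pi),\qquad
\beta(w)=\frac{\rho+(n'+1)\beta(v)}{n-1+2\beta(v)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $s=1$, the rule for $\Pro$ gives $\Pro(w2)=\Pro(w)2$, and the step from $w$ is a drop unless the first and last letters of $w2$ are matched. This proves (1).

Now let $s\ge2$. If $A_0,\dots,A_{k-1}$ are balanced and $A_k$ is Yamanouchi, induction on $k$ gives
\begin{equation}\label{eq:run}
\Pro^k(1^kA_0\,2A_1\,2\cdots2A_k)=A_0\,1A_1\,1\cdots1A_k\,2^k,
\end{equation}
and all $k$ steps are drops. Taking $A_0$ empty shows that the orbit contains a word $1u$ with unmatched first letter. The next such word is $1R(u)=\Pro^{k+1}(1u)$, where there are two cases.
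\begin{itemize}
\item If $u=1B$ with first letter unmatched, then $k=0$ and $R(u)=B1$.
\item Otherwise $u=1^k2A_12\cdots2A_k$ with $k\ge1$, and $R(u)=A_11\cdots1A_k1\,2^k$.
\end{itemize}
We call this a \emph{jump of size $k$}. It contains $k$ drops and preserves the number of peaks of $u$. Since $u$ has positive excess, a jump of positive size shortens its longest balanced prefix. So a jump of size 0 eventually occurs, which gives the word required in (2). From then on, divide the orbit into \emph{stages}, each consisting of a jump of size 0 and the jumps of positive size that follow it.

\begin{lemma}\label{lem:stage}
A stage takes $v=\bar u$ to the next word $\Pro^{d}(v)$ with unmatched first letter, and it takes $M$ to $M-d$.
\end{lemma}

\begin{proof}
A jump of size 0 applies one promotion step to $\bar u$, which is not a drop, and lowers every mark by 1. For a jump of size $k\ge1$ we have
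\[
\bar u=1^{k-1}\bar A_12\cdots2\bar A_k,\qquad \overline{R(u)}=\bar A_11\cdots1\bar A_k2^{k-1}.
\]
By \eqref{eq:run}, it applies $k-1$ drops to $\bar u$. It replaces the mark $k-1$ by $n'-(k-1)$ and lowers the other marks by $k-1$. This proves the first claim.

Let \emph{time} count the steps applied to $v$ since the start of the stage. Add the current time to every mark and reduce modulo $n'$. A jump of size 0 then changes nothing, while a jump of positive size running from time $z$ to time $z'$ replaces a mark $z'$ by a mark $z$. So the whole stage replaces a mark $d$ by a mark 1, which is no change if $d=1$.

Adjust the peak positions of $v$ in the same way. If $d=1$ they do not change. If $d>1$, the stage takes $v=1^d2A_12\cdots2A_{d-1}$ to $1A_11\cdots1A_{d-1}1\,2^{d-1}$, which replaces the adjusted position $d$ by $n'+1\equiv1$ and keeps the others. Hence the adjusted free marks do not change.
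\end{proof}

At the start of a stage all marks lie in $\{1,\dots,n'\}$, so $u$ is determined by $v$ and $M$. By Lemma \ref{lem:stage}, the word $1u$ first recurs after $t=\lcm(\pr(v),\pi)$ steps of $v$, of which $\beta(v)t$ are drops. Suppose this takes $c$ jumps of positive size. A jump of size 0 changes the sum of the marks by $-\rho$, and one of size $k\geq1$ changes it by $n'-(\rho+1)(k-1)$. The total change is zero, so $cn'=(\rho+\beta(v))t$. Counting steps and drops jump by jump gives
\[
\pr(w)=t+2c,\qquad \beta(w)\pr(w)=\beta(v)t+c,
\]
and (2) follows.
\end{proof}

\begin{example}
The word $w=1^72^512$ has shape $(8,6)$ and does not satisfy the hypothesis of \cite[Theorem 5.2.1]{Pie}. Here $v=1^52^4$ and $n'=9$, and there is one free mark, so $\pi=9$. Part (1) gives $\pr(v)=5$ and $\beta(v)=4/5$. Thus $\pr(w)=\frac{13+8/5}{9}\cdot45=73$, the largest prime factor of 7,554,844,752.
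\end{example}

\subsection{Quasipolynomiality}

\begin{corollary}\label{cor:quasi}
If $T$ has at most one row, then for large $n$, $\pr(T[n])$ is a quasipolynomial in $n$ and $\beta(T[n])$ is a rational function of $n$.
\end{corollary}

\begin{proof}
We induct on $|T|$, the empty case being trivial. Write $T[n]=z1^{n-|z|}$ with $z$ fixed. For large $n$ we have $\Pro^{|z|}(T[n])=1^{n-|z|}z'$ with $z'$ independent of $n$, so we may take $1u=1^{|z|+2}z'1^{n-2|z|-2}$. Then $v=T'[n']$ for a fixed smaller $T'$, and the free marks are fixed integers. For large $n$, therefore, $\pi=n'$ if there are free marks and $\pi=1$ if there are none.

By induction, $\pr(v)$ is a polynomial $f(n')$ on each class modulo some integer. The quotient $\lcm(f(n'),n')/f(n')$ is the denominator of $f(n')/n'$. This is periodic if $f(0)=0$, and is $n'$ times a periodic function otherwise. So by Theorem \ref{thm:two}, $\beta(T[n])$ is rational in $n$, and $\pr(T[n])$ is rational in $n$ on each class modulo some integer. A rational function that is integer-valued on an arithmetic progression is a polynomial.
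\end{proof}

\section{A 3-row counterexample}\label{sec:three}

\subsection{Statement}

\begin{theorem}\label{thm:three}
Let
\[
T=\ytableausetup{boxsize=0.6cm,centertableaux}
\begin{ytableau}2&13&15&30&57\\12&19&58\end{ytableau}
\qquad\text{and}\qquad n_k=5\cdot2^{k+1}+32k+85.
\]
If $k\ge1$ and $n=n_k\equiv2\pmod{17}$, which holds for all $k\equiv2\pmod{136}$, then
\begin{equation}\label{eq:main}
\pr(T[n])=\frac{2n^3-96n^2+695n-359}{17}+2k\,(n^2-n-4).
\end{equation}
No nonzero $P\in\mathbb Z[x]$ satisfies $\pr(T[n])\mid P(n)$ for infinitely many of these $n$. In particular, \cite[Conjecture 1.2.1]{Pie} is false.
\end{theorem}

The idea is to view the eight entries below the first row as balls on a circle. We follow the orbit from one mirror-symmetric position to another. In between, the distance between two pairs of balls roughly doubles on each trip around the circle. The number $k$ counts these trips, and it grows like $\log n$.

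\subsection{Promotion as a motion of balls}

From now on $w$ has shape $(n-8,5,3)$ with $n\ge30$. We call its 2's and 3's \emph{balls}. Read in order, they form the \emph{color word} $U$, a Yamanouchi word in the letters $2,3$, on which $\Pro$ acts by the 2-row rule.

Delete the first letter of $w$ and close the rest into a circle. The $h=n-9$ remaining 1's cut it into $h$ \emph{sites}. We number these by $\mathbb Z/h$, increasing from right to left, and we call this direction \emph{forward}. Consecutive balls share a site. One, two, or three balls alone at a site form a \emph{single}, a \emph{pair}, or a \emph{triple}.

A \emph{cluster} is a factor of one of the forms $\bu$, $\bu\bu$, $\bu1\bu\bu$, $\bu\bu\bu$, $\bu\bu1\bu\bu$, where $\bu$ is a ball. We call $w$ \emph{spread} if its balls are grouped into clusters so that each cluster of $j$ balls is immediately preceded by at least $j$ 1's. Such a cluster together with $j$ of these 1's is a \emph{block}.

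\begin{lemma}\label{lem:move}
Suppose $w$ is spread and its first block, which has $j$ balls, appears in the table below. Then promotion carries this block to the end of the word, where it takes the form shown under ``outputs.'' Its balls change sites as shown, and the other balls keep their sites. The color word becomes $\Pro^j(U)$, after its prefix is first recolored as indicated.
\[
\begin{array}{r|l|l|l|l}
&\text{block}&\text{outputs}&\text{sites}&\text{recoloring}\\\hline
1&1\,2&\bu1&\text{unchanged}\\
2&11\,22&\bu\bu11&(s,s)\to(s+1,s+1)\\
3&11\,23&1\bu\bu1&\text{unchanged}\\
4&111\,2122&1\bu\bu1\bu11&(s,s-1,s-1)\to(s+1,s+1,s)\\
5&111\,2123&11\bu1\bu\bu1&\text{unchanged}\\
6&111\,2132&11\bu\bu\bu11&(s,s-1,s-1)\to(s,s,s)\\
7&111\,222&\bu\bu\bu111&(s,s,s)\to(s+2,s+2,s+2)\\
8&111\,223&1\bu\bu1\bu1&(s,s,s)\to(s+1,s+1,s)\\
9&111\,232&1\bu\bu\bu11&(s,s,s)\to(s+1,s+1,s+1)&232\to223\\
10&1111\,22132&11\bu\bu1\bu\bu11&(s,s,s-1,s-1)\to(s+1,s+1,s,s)\\
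11&1111\,23122&11\bu\bu\bu1\bu11&(s,s,s-1,s-1)\to(s+1,s+1,s+1,s)&2322\to2232
\end{array}
\]
\end{lemma}

\begin{proof}
Any 1's before the block are simply rotated to the end. While the block is being deleted, the index $i$ of \S\ref{sec:back} either lies in what remains of the block or does not exist. Indeed, every prefix of a later block has at least as many 1's as balls, and the few letters just appended are preceded by a large surplus of 1's. So the outputs are found by applying deletion steps to the block alone. For instance, row 9 is
\[
111232\to11232\to1231\to121\to11\to1\to\varnothing.
\]
On the circle, the block without its first letter is replaced by the outputs without their last letter. This gives the new sites.

A step that outputs a ball deletes a 2 from $U$, changes to 2 the first later letter at which the 2's and 3's balance (if any), and appends a letter. If the deleted 2 is in the initial run of $U$, the result is $\Pro(U)$. The only exceptions in the table are the first such steps in rows 9 and 11. They delete the last letter of the prefix $232$ or $2322$, which has the same effect as recoloring and then promoting.
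\end{proof}

We call the process in Lemma \ref{lem:move} a \emph{move}, and we say it takes $j$ units of \emph{time}, one for each ball in order. A \emph{round} moves all eight balls once. Let $E(w)$ be the sum of the indices of the balls. A ball that advances $a$ sites lands $a+1$ places further left in its block. So if a sequence of moves takes $N$ promotion steps and time $\tau$, and the balls advance by a total of $\Sigma$ sites, then $E$ changes by
\begin{equation}\label{eq:count}
(n-1)\tau-\Sigma-8N.
\end{equation}

\subsection{Rules of motion}

We need three promotion orbits of color words. In each, $\Pro$ adds 1 to the subscript, cyclically.
\[
\begin{array}{llll}
G_0=22223233&G_1=22232332&G_2=22323322&G_3=23232223\\
G_4=22322233&G_5=23222332&G_6=22223323&G_7=22233232\\
G_8=22332322&G_9=23223223&G_{10}=22232233&G_{11}=22322332\\
G_{12}=23223322&G_{13}=22233223&G_{14}=22332232&G_{15}=23222323\\[4pt]
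J_0=23232322&J_1=22323223&J_2=23232232&J_3=22322323\\
J_4=23223232&J_5=22232323&J_6=22323232\\[4pt]
K_0=22233322&K_1=22332223&K_2=23222233&K_3=22222333\\
K_4=22223332
\end{array}
\]
We set the clock so that the color word at time $t$ is $G_t$, and we reset it after recolorings. Congruences for $t$ are modulo 16 unless stated otherwise. We write $(z,t)$ for a pair at site $z$ whose first ball is next moved at time $t$.

\begin{lemma}\label{lem:rules}
While the word remains spread, pairs obey the following rules.
\begin{enumerate}
\item \emph{Free motion.} A pair $(z,t)$ becomes $(z,t+8)$ if $t\equiv3,5,9,12,15$, even when there is a single at $z+1$. For other $t$, it becomes $(z+1,t+8)$ if site $z+1$ is empty. Thus it covers a site every 8 units of time if $t\equiv0,2,6\pmod8$, and every 16 units otherwise.
\item \emph{Crossing.} With a single at $s$, the pair $(s-1,t)$ becomes $(s+1,t+7)$ if $t\equiv1,2,7,8,11,14$, and $(s+1,t+15)$ if $t\equiv4,13$. The single stays at $s$.
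\item \emph{Pushing.} With a single at $s$, the pair $(s-1,t)$ makes a short push if $t\equiv10$ and a long push if $t\equiv6$, with the results below. The duration runs from $t$ to the first move of the pair after the push.
\[
\begin{array}{c|c|c|c|l}
&\text{single}&\text{pair}&\text{duration}&\text{another freely moving pair }(z,t+\delta)\\\hline
\text{short}&s+6&(s+7,6)&47&(z+a,\,7+\delta),\quad a=5,4,3\text{ for }\delta=3,4,5\\
\text{long}&s+10&(s+11,10)&71&(z+a,\,11+\delta),\quad a=6,7,7,7\text{ for }\delta=2,3,4,5
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The word $G_t$ begins with 23 exactly when $t\equiv3,5,9,12,15$, and then $G_{t-1}$ begins with 223. So rows 2, 3, and 5 of Lemma \ref{lem:move} give (1). In the first case of (2), $G_{t-1}$ begins with 222, and row 4 applies. In the second case, $G_{t-1}$ begins with 232 and $G_{t+7}$ with 223, so rows 6 and 8 apply in successive rounds.

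In (3), row 6 forms a triple, which travels by rows 7 and 9 until row 8 breaks it up. The color words at its successive moves are as follows, with arrows for recolorings:
\begin{align*}
\text{short:}\quad&G_9,\ G_1,\ G_9\to J_1,\ J_2\to G_{14},\ G_6,\ G_{14};\\
\text{long:}\quad&G_5,\ G_{13},\ G_5\to G_{11},\ G_3\to K_1,\ K_4,\ K_2\to G_4,\ G_{12}\to G_2,\ G_{10},\ G_2.
\end{align*}
Each term is $\Pro^8$ of the previous recolored word. The triple advances $2+1+1+2=6$ sites in the first case and $2+1+1+2+1+1+2=10$ in the second. The pushes last 6 and 9 rounds, starting at time $t-1$, and the next color words are $G_6$ and $G_{10}$.

Promotion shifts the factors 23 of a color word one place to the left, apart from changes at the two ends. So the other pair rests in a given round exactly when letters $\delta+2$ and $\delta+3$ of the recolored word are 23. In the short push this happens $1,2,3$ times for $\delta=3,4,5$. In the long push it happens $3,2,2,2$ times for $\delta=2,3,4,5$.
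\end{proof}

\subsection{Following the orbit}

We assume that $h$ is even and define two families of states.
\begin{itemize}
\item $\A(x)$, at time 1, has singles at $0,23$ and pairs $X=(11,4)$, $Y=(-x,7)$, $Z=(-x-32,1)$.
\item $\B(b,y)$, at time 10, has singles at $0,10,b+10,b+20$ and pairs $X=(b+11,10)$, $Z=(-y,15)$.
\end{itemize}
In the tables below, each line follows from the one before by Lemma \ref{lem:rules}. The word is spread as long as each cluster of $j$ balls is at least $j$ sites behind the next ball ahead. This can be read from the listed sites, and we point out the closest approaches.

\begin{lemma}\label{lem:A}
Suppose $h\ge2x+54$. If $x\ge29$, then $\A(x)$ leads to $\A(x-17)$ with $\tau=16h-26$ and $\Sigma=6h+148$. If $x=12$, it leads to $\B(3,26)$ with $\tau=16h-23$ and $\Sigma=6h+169$.
\end{lemma}

\begin{proof}
Put $m=h-x-39$. In both cases the motion begins as follows.
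\[
\begin{array}{l|c|c|c|c}
\text{after}&\text{singles}&X&Y&Z\\\hline
&0,23&(11,4)&(-x,7)&(-x-32,1)\\
X\text{ and }Y\text{ cross}&0,23&(x+22,16x+171)&(22,16x+166)&(-21,16x+169)\\
\text{long push by }Y&0,33&(x+29,16)&(34,10)&(-14,14)\\
\text{free motion}&0,33&(x+42,120)&(48,122)&(-1,118)\\
\text{long push by }Z&10,33&(x+48,13)&(55,15)&(11,10)\\
\text{renumbering sites}&0,23&(x+38,13)&(45,15)&(1,10)\\
Z\text{ crosses}&0,23&(-1,16m+13)&(6-x,16m+15)&(-26-x,16m+17)
\end{array}
\]
The crossings are $(22,180)\to(24,195)$ for $X$, $(-1,16x-9)\to(1,16x-2)$ for $Y$, and $(22,178)\to(24,185)$ for $Z$. Throughout, $X$ stays at least 5 sites ahead of $Y$.

Now subtract $16m$ from the clock. The time elapsed up to its new zero is
\[
(16x+165)+71+108+71+(16m-10)=16h-219.
\]
In the last line of the table, each single has advanced 10 sites, $X$ has advanced $h-2$, and $Y$ and $Z$ have each advanced $h+16$, for a total of $6h+80$. Next $X$ crosses, $(-1,13)\to(1,28)$.

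If $x\ge29$, free motion gives $X=(11,196)$, $Y=(17-x,199)$, and $Z=(-15-x,193)$. This is $\A(x-17)$ at time 193, and the balls have advanced 68 more sites.

If $x=12$, then $Y$ crosses, $(-1,103)\to(1,110)$, with $X$ at site 5 or beyond while $Y$ is at $-1$. It then gains on $X$ until $X=(9,164)$ and $Y=(8,166)$. The color word is $G_4$, so row 10 of Lemma \ref{lem:move} gives $X=(10,172)$ and $Y=(9,174)$, while $Z=(-28,177)$. Row 11 now applies, and we call this move the \emph{fusion}. It recolors $G_{12}$ to $G_2$ and leaves a triple at 11 and a single at 10. The next two rounds begin with $G_{10}$ and $G_2$, so by rows 7 and 8 the triple becomes a pair at 14 and a single at 13.

In these three rounds $Z$ occupies letters 6 and 7 of $G_2,G_{10},G_2$, so it advances to $-26$. The color word at time 196 is $G_{10}$, and we have reached $\B(3,26)$. The sum of the sites has gone from $-67$ in the last line of the table to 22, a further advance of 89.
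\end{proof}

\begin{lemma}\label{lem:B}
Suppose $b\ge3$ is odd, $y\ge26$, and $h\geq2y+2b+48$. Then $\B(b,y)$ leads to $\B(b+16,2y-21)$ with $\tau=8h+204$ and $\Sigma=4h+106-2y$.
\end{lemma}

\begin{proof}
Put $m=h-2y-2b-47$, which is odd and positive. The singles at 0 and 10 stay fixed, so we list only the other two.
\[
\begin{array}{l|c|c|c}
\text{after}&\text{singles}&X&Z\\\hline
&b+10,\ b+20&(b+11,10)&(-y,15)\\
\text{free motion}&b+10,\ b+20&(b+19,74)&(4-y,79)\\
\text{short push by }X&b+10,\ b+26&(b+27,6)&(7-y,12)\\
Z\text{ crosses twice}&b+10,\ b+26&(2y+2b+31,\,16y+8b+38)&(b+9,\,16y+8b+34)\\
\text{short push by }Z&b+16,\ b+26&(2y+2b+35,11)&(b+17,6)\\
\text{free motion}&b+16,\ b+26&(2y+2b+39,75)&(b+25,70)\\
\text{long push by }Z&b+16,\ b+36&(2y+2b+46,16)&(b+37,10)\\
X\text{ crosses twice}&b+16,\ b+36&(b+15,\,8m+8b+198)&(14-2y,\,8m+8b+202)\\
\text{long push by }X&b+26,\ b+36&(b+27,10)&(21-2y,15)
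\end{array}
\]
The crossings are
\begin{align*}
Z:&\quad(-1,16y-108)\to(1,16y-93),&&(9,16y+43)\to(11,16y+50),\\
X:&\quad(-1,8m+16)\to(1,8m+23),&&(9,8m+159)\to(11,8m+166).
\end{align*}
The closest approach is when $Z$ crosses site 10, and $b\ge3$ leaves enough room. The elapsed time is
\[
64+47+(16y+8b+28)+47+64+71+(8m+8b+188)+71=8h+204.
\]
The singles advance 32 sites in all, $X$ advances $h+16$, and $Z$ advances $h+21-y$.
\end{proof}

\begin{lemma}\label{lem:C}
Suppose $b\ge19$ is odd, $y\ge26$, and $h=2y+2b+28$. Then $\B(b,y)$ leads, with $\tau=16y+8b+189$ and $\Sigma=2h+2y+40$, to the following state $\mathcal C$. The time is 9, there are singles at $0,10,b+16,b+26$, and there are pairs at $7$ and $b+18$.
\end{lemma}

\begin{proof}
The first three lines of the last table still apply, and $Z$ again reaches $(b+9,16y+8b+34)$. This time $X$ comes all the way around first. It crosses site 0, well after $Z$ has crossed site 10, by
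\[
(-1,16y+8b+6)\to(1,16y+8b+13),
\]
and it reaches $(2,16y+8b+37)$. The short push by $Z$ then gives $Z=(b+17,6)$ and $X=(7,10)$. Moving $Z$ and the single behind it gives $\mathcal C$. The elapsed time is $64+47+(16y+8b+28)+47+3$. The singles advance 12 sites in all, $X$ advances $h-b-4$, and $Z$ advances $y+b+18$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}

Let $n=n_k\equiv2\pmod{17}$. Then $h=34r+78$ for an integer $r\ge0$. Put
\[
x=12+17r,\qquad b_j=3+16j,\qquad y_j=21+5\cdot2^j,
\]
so that $h=2x+54=2y_k+2b_k+28$. Lemmas \ref{lem:A}, \ref{lem:B}, and \ref{lem:C} give the path
\begin{equation}\label{eq:path}
\A(x)\to\A(x-17)\to\dots\to\A(12)\to\B(b_0,y_0)\to\dots\to\B(b_k,y_k)\to\mathcal C.
\end{equation}
One move before $\B(3,26)$, the color word is $G_9$, and the balls in order are at sites $23,14,14,13,10,0,-26,-26$. When the first ball has index 2, the indices are $2,12,13,15,19,30,57,58$, and the word is $T[n]$. So $T[n]$ lies on this path.

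Represent $\A(x)$ by the word $w$ that begins with 18 1's and ends with 15. Represent $\mathcal C$ by the word $w'$ that begins with $(b+9)/2$ 1's and ends with $(b+5)/2$, where $b=b_k$.

\begin{lemma}\label{lem:sym}
We have $\epsilon(w)=\Pro(w)$, $\epsilon(w')=\Pro(w')$, and $E(w)-E(w')=1$.
\end{lemma}

\begin{proof}
In the round starting from either word, only singles and pairs move, and there is no recoloring. The proof of Lemma \ref{lem:move} applies equally if the outputs are not appended. So evacuation places the balls as in the reverse of the word obtained after one round, and it evacuates the color word. Direct calculation gives $\epsilon(G_1)=G_1$ and $\epsilon(G_9)=G_9$.

A round from $w$ advances all three pairs, so the occupied sites change by
\[
(x+22,\,23,\,11,\,0,\,-x)\to(x+23,\,23,\,12,\,0,\,1-x).
\]
This is the reflection $z\mapsto23-z$. The new word begins with 16 1's and ends with 17, so its reverse has its balls where $\Pro(w)$ does. A round from $w'$ takes the pairs at 7 and $b+18$ to 8 and $b+19$, which is the reflection $z\mapsto b+26-z$. The new word has $(b+7)/2$ 1's at each end, as does $\Pro(w')$. This proves the first two claims.

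Let $\sigma$ be the total advance in the round from $w$. By \eqref{eq:count},
\[
E(w)-8=E(\epsilon(w))=8(n+1)-(E(w)-8-\sigma),
\]
so $2E(w)=8n+24+\sigma$. The same holds for $w'$, and $\sigma$ is 6 for $w$ and 4 for $w'$.
\end{proof}

Let $N$ be the number of promotion steps from $w$ to $w'$ along \eqref{eq:path}. Then
\[
\Pro^{N+1}(w)=\epsilon(w')=\Pro^{-N}\epsilon(w)=\Pro^{1-N}(w),
\]
so $\pr(w)$ divides $2N$. If it were a proper divisor, then $w$ would recur along the path. It cannot recur during a move, when some ball is within nine letters of an end of the word. It cannot recur after the fusion, since there are never again three pairs. If it recurred before the fusion, then by periodicity there would be an earlier fusion, and there is none. Hence $\pr(T[n])=2N$.

We add up the values in the three lemmas, using $\sum_{j<k}y_j=21k+y_k-26$ and $h=2y_k+2b_k+28$:
\begin{align*}
\tau&=r(16h-26)+k(8h+76)+24h-82,\\
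\Sigma&=r(6h+148)+k(4h+64)+8h+261.
\end{align*}
By \eqref{eq:count} and Lemma \ref{lem:sym}, $8N=(h+8)\tau-\Sigma+1$. Therefore
\[
2N=r(4h^2+24h-89)+2k(h^2+17h+68)+6h^2+\tfrac{51}{2}h-229.
\]
Substituting $r=(h-78)/34$ and $h=n-9$ gives \eqref{eq:main}. The residue of $n_k$ modulo 17 depends only on $k$ modulo 136, and $n_2=189\equiv2$, so there are infinitely many admissible $k$.

Write the right side of \eqref{eq:main} as $L(n,k)$, with $L\in\mathbb Q[\xi,\eta]$. Suppose that $P\in\mathbb Z[\xi]$ and that $L(n_k,k)$ divides $P(n_k)$ for infinitely many admissible $k$. The coefficient of the top power $\xi^3$ in $L$ is constant, so division gives
\[
cP=QL+S,\qquad c\in\mathbb Z_{>0},\quad Q,S\in\mathbb Z[\xi,\eta],\quad \deg_\xi S\le2.
\]
Then $L(n_k,k)$ divides $S(n_k,k)$. Since $n_k$ outgrows every power of $k$, we have $|S(n_k,k)|<L(n_k,k)$ for large $k$, so $S(n_k,k)=0$ infinitely often. The same growth then forces $S=0$. Thus $cP=QL$. But $L$ has degree 1 in $\eta$ and $P$ does not involve $\eta$, so $P=0$.

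Finally, given a quasipolynomial, infinitely many admissible $n_k$ lie in one of its residue classes. After clearing denominators, the last paragraph applies to the polynomial on that class. This disproves the conjecture. \qed

\begin{example}
The smallest case is $k=2$ and $n=189$, where $h=180$ and $r=3$. The path is
\[
\A(63)\to\A(46)\to\A(29)\to\A(12)\to\B(3,26)\to\B(19,31)\to\B(35,41)\to\mathcal C,
\]
with $\tau=15832$ and $\Sigma=6953$. So $N=371183$ and $\pr(T[189])=742366$.
\end{example}

\end{document}
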